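\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{ques}[lemm]{Question}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Prob}{\mathbf{P}}
\newcommand*{\Exp}{\mathbf{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\sd}{\mathbin{\triangle}}
\usepackage[colorlinks,breaklinks]{hyperref}
\title{Almost all Cayley graphs of an infinite finitely generated group have few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an infinite finitely generated group that is neither abelian nor generalized dicyclic. We prove that, along every exhaustion of $G$ by finite symmetric sets, almost all symmetric subsets define a Cayley graph whose automorphisms are all translations. This strengthens the existence theorem of Leemann and de la Salle, and is the analogue of the Babai--Godsil conjecture for infinite groups. For random subsets of balls the conclusion holds at every density larger than $1/2$, and this value is optimal. The two excluded families and directed graphs are covered as well.
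\end{abstract}

\section{Introduction}

For a group $G$ and a symmetric set $T\subseteq G\setminus\{1\}$, let $\Cay(G,T)$ be the graph on $G$ in which $x$ and $y$ are adjacent when $x^{-1}y\in T$. Left translations are automorphisms of this graph. When it has no others, it is called a \emph{graphical regular representation}, or GRR.

Leemann and de la Salle \cite{LdlS2} proved that a finitely generated group that is not virtually abelian has a GRR of finite degree. With their earlier work \cite{LdlS1}, this leaves the abelian and the generalized dicyclic groups as the only infinite finitely generated groups without a GRR. Their generating sets come from a careful construction. Our main result is that a random choice works, whatever the shape of the region in which it is made.

\begin{theo}\label{thm:main}
Let $G$ be an infinite finitely generated group that is neither abelian nor generalized dicyclic, and let $\eps>0$. There is a finite set $\Omega_0\subset G\setminus\{1\}$ with the following property. For every finite symmetric set $\Omega$ with $\Omega_0\subseteq\Omega\subset G\setminus\{1\}$, the graph $\Cay(G,T)$ is a GRR for a proportion at least $1-\eps$ of the symmetric subsets $T$ of $\Omega$.
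\end{theo}

For large finite groups and $\Omega=G\setminus\{1\}$, the corresponding statement is the Babai--Godsil conjecture \cite{BG}. It was proved by Xia and Zheng \cite{XZ}, after Morris and Spiga \cite{MS} had settled the directed case. For infinite groups, the closest results we know are the following. If $G$ is as above and has elements of arbitrarily large order, then every finite generating set can be enlarged to one that defines a GRR \cite{LdlS1}. This is presented there as a weak form of the assertion that almost all Cayley graphs are GRRs. Sutherland \cite{Su} recently extended the existence theorem to infinite groups of any cardinality, and constructed $2^{|G|}$ non-isomorphic examples, all of infinite degree.

Theorem~\ref{thm:main} has no counterpart for $\Omega=G\setminus\{1\}$. For many countable groups, $\Z$ among them, the random Cayley graph is then almost surely the Rado graph \cite{CJ}, which has uncountably many automorphisms.

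We prove the theorem for more general random sets, and with no exceptional groups. The \emph{colour} of $g$ is $[g]=\{g,g^{-1}\}$. Let $\Xi_G$ be the group of permutations $\phi$ of $G$ with $[\phi(x)^{-1}\phi(y)]=[x^{-1}y]$ for all $x,y$. It acts on every Cayley graph of $G$. For $G$ infinite and finitely generated, it contains the translations with index $2$ if $G$ is abelian or generalized dicyclic, and with index $1$ otherwise \cite{LdlS3}.

A \emph{profile} is a summable function $p\colon G\to[0,1]$ with $p(1)=0$ and $p(g^{-1})=p(g)$. It defines a random symmetric set $T$, finite almost surely, by including each colour $[g]$ independently with probability $p(g)$. Fix a finite symmetric generating set of $G$, and write $B_n$ for the ball of radius $n$ around $1$.

\begin{theo}\label{thm:dense}
Let $G$ be an infinite finitely generated group and let $\delta,\eps>0$. There is $R$ such that, for every profile with $p\leq1-\delta$ on $G$ and $p\geq\delta$ on $B_R\setminus\{1\}$,
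\[\Prob\bigl(T\text{ generates }G\text{ and }\Aut\Cay(G,T)=\Xi_G\bigr)\geq1-\eps.\]
\end{theo}

Inside balls, far fewer elements are needed. In Gromov's terminology, any density larger than $1/2$ suffices.

\begin{theo}\label{thm:sparse}
Let $G$ be an infinite finitely generated group and let $\delta,\eta>0$. Let $T$ contain each non-trivial colour of $B_n$ independently with probability $q_n$, where
\[|B_n|^{-\frac12+\eta}\leq q_n\leq1-\delta.\]
Then, with probability tending to $1$, the set $T$ generates $G$ and $\Aut\Cay(G,T)=\Xi_G$.

The exponent $\frac12$ is optimal: if $G$ is a non-elementary torsion-free hyperbolic group and $q_n\leq|B_n|^{-\frac12-\eta}$, then $\Cay(G,T)$ is disconnected with probability tending to $1$.
\end{theo}

The last assertion is a direct consequence of Ollivier's theorem on random quotients \cite{Ol1,Ol2}.

\subsection{Consequences}

By \cite{LdlS3}, every infinite finitely generated group has a finite degree Cayley graph with automorphism group $\Xi_G$. Theorem~\ref{thm:dense} says that almost all of its Cayley graphs have this property. In particular their automorphism groups are countable.

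By \cite[Theorem E]{dlST}, a finite degree Cayley graph $X$ of a finitely presented group is \emph{local to global rigid} as soon as $\Aut X$ is countable. This means that, for some $R$, the graph $X$ covers every connected graph whose balls of radius $R$ are isomorphic to those of $X$. We obtain:

\begin{coro}
Along every exhaustion of an infinite finitely presented group by finite symmetric sets, almost all Cayley graphs are local to global rigid.
\end{coro}

\subsection{About the proof}

As in \cite{dlST,LdlS1,LdlS2,Su}, we extract information from the graph by counting common neighbours. We cannot recognize the colours of short elements from these counts, because $\Omega$ may contain an enormous number of pieces that look exactly like the ball $B_R$. We use the counts only to show that an automorphism is determined by its restriction to one fixed finite set, and that this remains true for approximate automorphisms.

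The conclusion then comes from a switching argument. If $T$ has an unwanted automorphism that moves $k$ of its colours, there are about $k^\ell$ ways to damage it by deleting $\ell$ colours. On the other hand, the sunflower lemma shows that a given set arises in this way at most $O(k^e)$ times, where $e$ depends neither on $\ell$ nor on $\Omega$. We take $\ell=e+2$ and sum over $k$.

Section~\ref{sec:background} contains notation and the results we quote. Section~\ref{sec:strategy} states four propositions, which are proved in Sections~\ref{sec:squares}--\ref{sec:switching} and combined in Section~\ref{sec:proofs}. Section~\ref{sec:question} records a question left open, and Section~\ref{sec:directed} deals with directed graphs.

\section{Background}\label{sec:background}

From now on $G$ is infinite and finitely generated, and $|g|$ denotes word length. A \emph{generalized dicyclic group} is a non-abelian group with an abelian subgroup $A$ of index $2$ and an element $x\notin A$ of order $4$ that acts on $A$ by inversion.

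For a permutation $\phi$ of $G$ put $\partial\phi(x,y)=\phi(x)^{-1}\phi(y)$, so that $\partial\phi(x,y)\,\partial\phi(y,z)=\partial\phi(x,z)$. We say that $\phi$ \emph{moves} the colour $c$ if there are $x,y$ with $[x^{-1}y]=c$ and $[\partial\phi(x,y)]\neq c$.

\begin{theo}[{\cite[Theorem 7]{LdlS1}, \cite[Theorems 2 and 8]{LdlS3}}]\label{thm:orientation}
A permutation that moves no colour of $B_3$ belongs to $\Xi_G$. The stabilizer of $1$ in $\Xi_G$ is trivial unless $G$ is abelian or generalized dicyclic. In these two cases its only non-trivial element is, respectively, the inversion, and the map that fixes $A$ pointwise and inverts the other elements.
\end{theo}

\begin{theo}[{\cite[Theorem 1.11]{To}}]\label{thm:tointon}
Let $(X_n)$ be the random walk with steps uniform in $B_1$. Then $\Prob(X_n\in aH)\to1/|G:H|$, uniformly over all $a\in G$ and all subgroups $H$.
\end{theo}

We also use two classical combinatorial results.
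\begin{itemize}
\item The \emph{Littlewood--Offord inequality} of Erd\H{o}s \cite{Er}. A uniformly random subsum of $m$ non-zero real numbers takes any given value with probability at most $\binom{m}{\lfloor m/2\rfloor}2^{-m}\leq(m+1)^{-1/2}$.
\item The \emph{sunflower lemma} of Erd\H{o}s and Rado \cite{ER}. Among more than $e!\,(t-1)^e$ distinct sets of size $e$, there are $t$ whose pairwise intersections are all equal.
\end{itemize}

Let $X\subseteq G\setminus\{1\}$ be finite and symmetric. For $h\neq1$ put
\[D(g,h)=[g]\cup[g^{-1}h],\qquad f_X(h)=\#\{g\in G\mid D(g,h)\subseteq X\}.\]
Distinct vertices $x,y$ of $\Cay(G,X)$ have $f_X(x^{-1}y)$ common neighbours. For a given $h$, a colour lies in $D(g,h)$ for at most four values of $g$. So adding one colour to $X$ increases $f_X(h)$ by at most $4$.

For the random set $T$ we write
\[f=f_T,\qquad w(g,h)=\Prob(D(g,h)\subseteq T),\qquad r(h)=\Exp f(h)=\sum_gw(g,h).\]
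If $J$ is a finite union of colours, then $T$ conditioned on $J\subseteq T$ has the law of $T\cup J$. Taking $J=D(g,h)$, summing over $g$ and applying Chebyshev's inequality gives
\begin{equation}\label{eq:moment}
\Exp f(h)^2\leq r(h)^2+8r(h),\qquad\Prob\bigl(|f(h)-r(h)|\geq\tfrac12r(h)\bigr)\leq\frac{32}{r(h)}.
\end{equation}

We consider sequences of profiles $p_n\leq1-\delta$ of two kinds.
\begin{description}
\item[(D)] $p_n\geq\delta$ on $B_n\setminus\{1\}$.
\item[(S)] $p_n$ equals $q_n\geq N^{-1/2+\eta}$ on $B_n\setminus\{1\}$ and vanishes elsewhere, where $N=|B_n|$.
\end{description}
``With high probability'' (w.h.p.) means with probability tending to $1$ as $n\to\infty$. Theorem~\ref{thm:dense} is equivalent to the statement that its event holds w.h.p.\ for every sequence of kind (D).

\begin{lemm}\label{lem:patterns}
Let $A_1,A_2,\dots$ be subsets of $G$ of bounded size, such that each element of $G$ lies in finitely many of them. In case \textup{(D)}, for all $m$ and $\eps>0$ there is $j$ such that the following holds with probability at least $1-\eps$ for all large $n$: the set $T$ contains $m$ of the sets $A_1,\dots,A_j$, no two of which meet a common colour.
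\end{lemm}
\begin{proof}
Pass to an infinite subsequence whose members avoid $1$ and pairwise meet no common colour. The events $A_i\subseteq T$ are then independent. Each has probability at least $\delta^{\max_i|A_i|}$ once $A_i\subseteq B_n$.
\end{proof}

\section{Recognizing Cayley graphs with few automorphisms}\label{sec:strategy}

We first need to know that an unwanted automorphism moves many colours.

\begin{prop}\label{prop:moved}
In case \textup{(D)}, for every fixed $m$, w.h.p.\ each automorphism of $\Cay(G,T)$ outside $\Xi_G$ moves at least $m$ colours of $T$. In case \textup{(S)} the same holds with $m=N^\eta$.
\end{prop}

Next we need automorphisms to be determined by a bounded amount of data, in a way that survives small changes of $T$.

\begin{defi}
An \emph{$L$-quasi-automorphism} of $T$ is a permutation $\phi$ of $G$ such that $|\phi(xT)\sd\phi(x)T|\leq L$ for all $x\in G$. For a finite set $F\subset G$, we call $T$ \emph{$(F,L)$-rigid} if the identity is the only $L$-quasi-automorphism of $T$ that fixes $F$ pointwise.
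\end{defi}

The constant $L$ is unchanged by taking inverses and by composing with translations, and it is subadditive under composition. In particular, $(F,L)$-rigidity implies $(gF,L)$-rigidity for every $g$. An $L$-quasi-automorphism satisfies
\begin{equation}\label{eq:quasi}
|f_T(\partial\phi(x,y))-f_T(x^{-1}y)|\leq2L\qquad(x\neq y).
\end{equation}

\begin{prop}\label{prop:rigid}
In both cases \textup{(D)} and \textup{(S)} there is $\rho\geq1$ such that, for every fixed $L$, w.h.p.\ $T$ is $(B_\rho,L)$-rigid.
\end{prop}

It is essential that $\rho$ does not depend on $L$.

We now set up the switching. Fix an integer $e\geq1$ and put $\ell=e+2$. A \emph{marked family} is a family $\mathcal E$ of finite symmetric subsets of $G\setminus\{1\}$, together with the following data for each $U\in\mathcal E$:
\begin{itemize}
\item an automorphism $\phi_U$ of $\Cay(G,U)$ that fixes $1$;
\item a set of at most $e$ colours, called \emph{protected}.
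\end{itemize}
The \emph{level} of $U$ is the number of colours of $U$ moved by $\phi_U$. A \emph{cluster of level $k$} is a subfamily $\mathcal C\subseteq\mathcal E$ with three properties: its members have level $k$; the maps $\phi_U$, $U\in\mathcal C$, are pairwise distinct; and there is a set $U^*$ that is obtained from each $U\in\mathcal C$ by deleting $\ell$ of its unprotected colours.

\begin{prop}\label{prop:switch}
Let $\mathcal E$ be a marked family whose members have level at least $k_0\geq6(e+\ell)$. Suppose that, for every $k$, each cluster of level $k$ has at most $Mk^e$ members. Then, for every profile $p\leq1-\delta$,
\[\Prob(T\in\mathcal E)\leq\frac{2M\,\ell!\,(6/\delta)^\ell}{k_0}.\]
\end{prop}

In case (S) it will be easy to bound the size of clusters. In case (D) the bound must not depend on the support of $p$, and it is given by the last proposition.

\begin{prop}\label{prop:cluster}
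Let $F=B_\rho$, let $g_1,g_2\in G$, and put $Y=F\cup g_1F\cup g_2F$ and $e=9|F|^2$. Let $\mathcal E$ be a marked family such that, for each $U\in\mathcal E$:
\begin{enumerate}
\item $U$ is $(F,32\ell)$-rigid;
\item the sets $F$, $g_1F$, $g_2F$ are pairwise completely joined in $\Cay(G,U)$;
\item the protected colours are the $[\partial\phi_U(x,y)]$ with $x,y\in Y$.
\end{enumerate}
Then each cluster of level $k\geq1$ has at most $Mk^e$ members, where $M$ depends only on $e$.
\end{prop}

\section{Squares and random walks}\label{sec:squares}

The goal of this section is Proposition~\ref{prop:moved}. Let $[u]\neq[u']$. We say that $g$ \emph{separates $u$ from $u'$} if the product set $[g][g^{-1}u]$ does not meet $[u']$. The point of this definition is the following. If $x^{-1}y=u$ and $\partial\phi(x,y)=u'$, then $u'=\partial\phi(x,xg)\,\partial\phi(xg,y)$. Hence
\begin{equation}\label{eq:sepmoves}
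\text{if $g$ separates $u$ from $u'$, then $\phi$ moves a colour of $D(g,u)$.}
\end{equation}

\subsection{Separating elements are everywhere}

The existence of infinitely many separating elements follows from a theorem of Banakh and Protasov on quadratic inequations \cite{BP}, which is used for a similar purpose in \cite{Su}. We need a uniform statement. Its proof takes the use of Theorem~\ref{thm:tointon} from \cite{LdlS2}, and the idea of observing the walk at widely spaced times from \cite[Section 5.1]{ABGK}.

\begin{lemm}\label{lem:separate}
There is $C_0$ such that, whenever $[u]\neq[u']$, every ball $aB_{C_0}$ contains an element that separates $u$ from $u'$.
\end{lemm}
\begin{proof}
We have $[g][g^{-1}u]=\{u,\ g^{-2}u,\ gu^{-1}g,\ g^{-1}u^{-1}g\}$. So $g$ fails to separate exactly when it solves one of the at most six equations
\begin{equation}\label{eq:six}
g^2=uc,\qquad(u^{-1}g)^2=u^{-1}c,\qquad g^{-1}ug=c\qquad(c\in[u']).
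\end{equation}
None of them is solved by $g=1$.

\paragraph{The virtually abelian case.}
Let $\Lambda\cong\Z^m$, $m\geq1$, be a normal subgroup of finite index. For $g\in\Lambda$ we have
\[(u^{-1}g)^2=u^{-2}(ugu^{-1})g,\qquad g^{-1}ug=u(u^{-1}g^{-1}u)g.\]
Thus, on $\Lambda$, each equation in \eqref{eq:six} prescribes the value of an endomorphism of $\Lambda$. Since $1$ is not a solution, the solutions lie in an affine hyperplane. A hyperplane contains at most $7^{m-1}$ points of a translate of $\{0,\dots,6\}^m$, so six hyperplanes cannot cover such a box. For a suitable $C_0$, every ball of radius $C_0$ contains such a box.

\paragraph{The other case.}
Suppose that $G$ is not virtually abelian. The subgroup $\Phi$ of elements whose centralizer has finite index is then of infinite index. Indeed, otherwise $\Phi$ would be finitely generated, and its centre would have finite index in $G$.

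Let $\eps_n$ be the supremum of the errors in Theorem~\ref{thm:tointon} over all times at least $n$, so that $\eps_n\to0$. Consider a set of the form $A=\{b\mid(a'b)^2=c'\}$. If $b$ and $bt$ are both in $A$, then $(a'b)t(a'b)^{-1}=t^{-1}$. For a given $t$, this confines $b$ to one coset of the centralizer of $t$. The increment $t=X_i^{-1}X_j$ is independent of $X_i$. Distinguishing the cases $t\in\Phi$ and $t\notin\Phi$, we get
\begin{equation}\label{eq:twice}
\Prob(X_i\in A,\ X_j\in A)\leq2\eps_n\qquad\text{if }i\geq n\text{ and }j-i\geq n.
\end{equation}
The expected number of visits to $A$ at the thirteen times $n,2n,\dots,13n$ is therefore at most $1+2\binom{13}2\eps_n$.

Now write $g=ab$ in \eqref{eq:six}. The first two types of equations give at most four sets of the form $A$. The third type gives at most two cosets of the centralizer of $a^{-1}ua$. These cosets do not cover $G$, since they miss $b=a^{-1}$. So the walk lies in their union with probability at most $\frac23+2\eps_n$ at each of our times.

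Altogether, the expected number of times $i\in\{n,\dots,13n\}$ as above at which $aX_i$ fails to separate is at most $4+\frac{26}3+650\eps_n$. This is less than $13$ for some $n$ that does not depend on $a,u,u'$. Take $C_0=13n$.
\end{proof}

As an aside, \eqref{eq:twice} shows that $\Prob(X_n^2=c)\to0$ for every $c$ when $G$ is not virtually abelian. Otherwise, the events $\{X_n^2=c\}$ at sufficiently sparse times would be arbitrarily many almost disjoint events of probability bounded below. The argument applies to every symmetric lazy walk with finite generating support, and so proves Conjecture 6.1 of \cite{LdlS2}. The case $c=1$ is \cite[Theorem 5.1]{ABGK}.

For $u\neq1$ define
\[\sigma(u)=\inf_{u'\notin[u]}\ \sum_{g\text{ separates $u$ from $u'$}}w(g,u),\]
and note that $\sigma(u)\leq r(u)$. By Lemma~\ref{lem:separate}, for large $n$ the ball $B_{n-|u|}$ contains at least
\begin{equation}\label{eq:manysep}
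\frac{|B_{n-|u|-C_0}|}{|B_{C_0}|}\geq\frac{|B_n|}{|B_{|u|+C_0}|\,|B_{C_0}|}
\end{equation}
separating elements $g$. Except for $g\in\{1,u\}$, they satisfy $D(g,u)\subseteq B_n\setminus\{1\}$. So, for each fixed $u\neq1$, there is $c_u>0$ such that
\begin{equation}\label{eq:sigma}
\sigma(u)\to\infty\ \text{ in case (D)},\qquad\sigma(u)\geq c_uN^{2\eta}\ \text{ for large $n$ in case (S)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:moved}}

Let $\phi\notin\Xi_G$ be an automorphism. By Theorem~\ref{thm:orientation}, there are $x,y$ such that $u=x^{-1}y\in B_3\setminus\{1\}$ and $u'=\partial\phi(x,y)\notin[u]$.

In case (D), choose distinct elements $a_1,a_2,\dots$ and put $A_i=a_iB_{C_0}\cup(a_iB_{C_0})^{-1}B_3$. By Lemma~\ref{lem:separate} and \eqref{eq:sepmoves}, each $A_i$ meets a colour moved by $\phi$. These sets do not depend on $\phi$, so Lemma~\ref{lem:patterns} gives the result.

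In case (S), by \eqref{eq:moment} and \eqref{eq:sigma}, w.h.p.\ $f>0$ on $B_3\setminus\{1\}$. Then $f(u')=f(u)>0$, so $u'\in B_{2n}$. This leaves $O(N^2)$ possible pairs $(u,u')$. Fix one of them.

Each set $D(g,u)$ meets at most six others. By \eqref{eq:manysep}, there are therefore $cN$ separating elements $g$ whose sets $D(g,u)$ are pairwise disjoint subsets of $B_n\setminus\{1\}$, where $c>0$ is a constant. These sets lie in $T$ independently, each with probability at least $q_n^2$. By Chernoff's inequality, at least $N^\eta$ of them do, except with probability $\exp(-c'N^{2\eta})$. A union bound over $(u,u')$ and \eqref{eq:sepmoves} finish the proof.\qed

\section{Counting common neighbours}\label{sec:neighbours}

This section proves Proposition~\ref{prop:rigid}. Constants denoted by $C$ depend only on $K$, $L$ and $\delta$.

\subsection{Anticoncentration}

\begin{lemm}\label{lem:anti}
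Let $p\leq1-\delta$ be a profile. For $1\leq i\leq K$ let $h_i,h_i'\neq1$, and put $Q_i(X)=f_X(h_i)-f_X(h_i')$. Call $g\notin\{1,h_i\}$ \emph{useful for $i$} if some symmetric set $D\subseteq D(g,h_i)$ satisfies $Q_i(D)\neq0$ and $Q_j(D)=0$ for all $j\neq i$.

Suppose that, for each $i$, the sum of $w(g,h_i)$ over the $g$ useful for $i$ is at least $s>0$. Then, for every union $J$ of at most six non-trivial colours,
\[\Prob\bigl(|Q_i(T\cup J)|\leq2L\text{ for all }i\bigr)\leq Cs^{-K/2}.\]
\end{lemm}
\begin{proof}
We may assume that $s$ is large in terms of $K$. Call two distinct non-trivial colours \emph{linked} if their union is a set $D(g,h)$, where $h$ is one of the $h_i$ or $h_i'$. A colour is linked to at most $8K$ others.

For each $i$ and each $g$ useful for $i$, choose a set $D$ as in the statement. We call it the \emph{core} of a \emph{block}, which consists of the colours of $D$ and all colours linked to them. This block has \emph{type} $i$ and \emph{weight} $w(g,h_i)$. A block has at most $16K+2$ colours, and a colour lies in at most $4K(8K+1)$ blocks. So each block meets at most $\Delta$ blocks, itself included, where $\Delta$ depends only on $K$.

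\paragraph{Choosing disjoint blocks.}
Discard the boundedly many blocks that meet $J$. Among the others, retain a finite number, of total weight at least $s/2$ in each type. Put $t=s/(8K\Delta)\geq1$. Go through these blocks by decreasing weight. Select a block if it is disjoint from those already selected and the selected weight of its type is still less than $t$.

The total selected weight is at most $K(t+1)$. Suppose that some type ends with selected weight less than $t$. Then every block of this type meets a selected block of at least the same weight. The total weight of the type is thus at most $\Delta K(t+1)\leq s/4$, a contradiction. So we have disjoint blocks, of total weight at least $t$ in each type.

\paragraph{Extracting fair coins.}
Consider two states of a selected block of weight $w$: none of its colours is in $T$, or exactly those of its core are. Each state has probability at least $\delta^{16K+2}w$. We can therefore sample the block in two stages. With probability $\delta^{16K+2}w$ it is declared \emph{active}, and a fair coin chooses between the two states. Otherwise it is sampled from the appropriate remaining distribution. Different blocks are treated independently.

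Condition on the set of active blocks and on all colours outside them. A colour of an active core is not linked to any colour of $T\cup J$ outside that core. Hence $Q_i(T\cup J)$ is a constant plus the sum of $Q_i(D)$ over the active cores $D$ that are present. Only cores of type $i$ contribute to this sum, and their contributions are non-zero.

Let $m_i$ be the number of active blocks of type $i$. By the Littlewood--Offord inequality, the conditional probability of our event is at most $\prod_i(4L+1)(m_i+1)^{-1/2}$. The $m_i$ are independent, and each is a sum of independent Bernoulli variables with mean $\mu_i\geq\delta^{16K+2}t$. Finally,
\[\bigl(\Exp(m_i+1)^{-1/2}\bigr)^2\leq\Exp\frac1{m_i+1}=\int_0^1\Exp x^{m_i}\,dx\leq\int_0^1\exp(-\mu_i(1-x))\,dx\leq\frac1{\mu_i}.\qedhere\]
\end{proof}

\subsection{Determining one more vertex}

Fix $K$ and put $\rho=K(128K+1)$. Let $|v|=\rho+1$ and $E=vB_\rho$, so that $1\notin E$. An \emph{impostor} for a set $X$ is an element $z\notin E\cup\{1\}$ such that
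\[|f_X(z^{-1}h)-f_X(h)|\leq2L\qquad\text{for all }h\in E.\]
By \eqref{eq:quasi}, if an $L$-quasi-automorphism $\phi$ of $T$ fixes $E$ pointwise and $\phi(1)\neq1$, then $\phi(1)$ is an impostor for $T$.

\begin{lemm}\label{lem:impostor}
Let $p\leq1-\delta$ be a profile with $\sigma\geq\sigma_0>0$ on $E$. There are $h\in E\cap B_\rho$ and a set $\mathcal Z\subset G$ such that:
\begin{enumerate}
\item\label{it:exc} $\mathcal Z$ contains an impostor for $T$ with probability at most $C\sigma_0^{-1/2}$;
\item\label{it:gen} for each $z\notin\mathcal Z$ and each union $J$ of at most six non-trivial colours, $z$ is an impostor for $T\cup J$ with probability at most $Cr(h)^{-K/2}$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $u\in E$, let $V(u)$ be the set of $u'$ such that
\[\sum_{g\,:\,u'\in D(g,u)^2}w(g,u)>\frac{r(u)}{4K}.\]
Since $|D(g,u)^2|\leq16$, we have $|V(u)|\leq64K$. The set $E\cap B_\rho$ contains the $\rho$ interior points of a geodesic from $1$ to $v$. Join two of these points when one lies in the set $V$ of the other. This graph has average degree at most $128K$, so it has an independent set $\{h_1,\dots,h_K\}$ of size $K$. Let $h$ be an $h_i$ with $r(h_i)$ minimal, and put
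\[\mathcal Z=\{z\mid z^{-1}h_j\in V(h_i)\text{ for some }i,j\}.\]
Then $|\mathcal Z|\leq64K^3$.

We prove \ref{it:gen}. Let $z\notin\mathcal Z\cup E\cup\{1\}$ and $h_j'=z^{-1}h_j$. For each $i$, the $2K-1$ elements $h_j$ ($j\neq i$) and $h_j'$ (all $j$) lie outside $V(h_i)$. So the $g$ for which $D(g,h_i)^2$ contains none of them have total weight at least $r(h_i)/2$. Those of positive weight are useful for $i$, with $D=D(g,h_i)$. Lemma~\ref{lem:anti} applies with $s=r(h)/2$.

For \ref{it:exc}, it suffices to treat a single $z\notin E\cup\{1\}$. We claim that $[z^{-1}u]\neq[u]$ for some $u\in E$. Otherwise $u^2=z$ for all $u\in E$. Then $(vb)^2=v^2$, that is $vbv^{-1}=b^{-1}$, for all $b\in B_2$. Applying this to the generators and their products shows that $G$ is abelian. The generators are then involutions and $G$ is finite, a contradiction.

Take such a $u$, and put $u'=z^{-1}u$ and $Q(X)=f_X(u)-f_X(u')$. Let $g\notin\{1,u\}$ separate $u$ from $u'$, and put $c=[g]$, $c'=[g^{-1}u]$. Then $u\in cc'$, whereas $u'\notin cc'\cup c'c$. If $c=c'$, this gives $Q(c)>0$. If $c\neq c'$, it gives $Q(c\cup c')-Q(c)-Q(c')>0$. In both cases $Q$ is non-zero on some symmetric subset of $D(g,u)$. So Lemma~\ref{lem:anti} applies to the single pair $(u,u')$ with $s=\sigma_0$.
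\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Take $K=12$ in case (D), and $K>2/\eta$ in case (S). Let $\rho$ be as above. We show that for each $v$ of length $\rho+1$, w.h.p.
\begin{equation}\label{eq:onemore}
\text{every $L$-quasi-automorphism that fixes $vB_\rho$ pointwise fixes $1$.}
\end{equation}
This is enough. There are finitely many $v$, so w.h.p.\ \eqref{eq:onemore} holds for all of them. Conjugating by translations, we see that an $L$-quasi-automorphism fixing a ball $xB_\rho$ pointwise also fixes $xB_{\rho+1}$. It then fixes the balls of radius $\rho$ around all points of $xB_1$, and by induction all of $G$.

Let $h$ and $\mathcal Z$ be given by Lemma~\ref{lem:impostor}, and write $r=r(h)$. By \eqref{eq:sigma} and \eqref{eq:moment}, we have $r\to\infty$, and w.h.p.\ $r/2\leq f(h)\leq2r$ and $\mathcal Z$ contains no impostor. It remains to exclude $\phi(1)\notin\mathcal Z\cup\{1\}$.

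\paragraph{Case (S).}
For large $n$ we have $r/2>2L$. An impostor $z$ then satisfies $f(z^{-1}h)>0$, so $z^{-1}h\in B_{2n}$. There are at most $N^2$ such $z$. The probability that one of them outside $\mathcal Z$ is an impostor is $O(N^{2-\eta K})=o(1)$.

\paragraph{Case (D).}
Here we must first restrict the possible values of $\phi(1)$. By Lemma~\ref{lem:patterns}, applied for each of the finitely many possible values of $h$, w.h.p.\ there are more than $6L$ elements $y$ such that $y$ and $yh$ are both adjacent to each of $1$, $v$ and $vh$.

Let $\phi$ be an $L$-quasi-automorphism that fixes $E$ pointwise, with $z=\phi(1)\notin\mathcal Z\cup\{1\}$. It destroys at most $L$ edges at each of $1,v,vh$, so for one of these $y$ it preserves all six adjacencies. Since $v,vh\in E$, the distinct vertices $a=\phi(y)$ and $b=\phi(yh)$ satisfy:
\begin{itemize}
\item[(i)] $a$ and $b$ are common neighbours of $v$ and $vh$;
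\item[(ii)] $f(a^{-1}b)\leq2r+2L$;
\item[(iii)] $a$ and $b$ have a common neighbour $z\notin\mathcal Z$ that is an impostor.
\end{itemize}
We show that w.h.p.\ no such pair exists. Let $I_{a,b}$ be the event (i). It prescribes the presence of at most four colours, and \eqref{eq:moment} gives
\[\sum_{a\neq b}\Prob(I_{a,b})\leq\Exp f(h)^2=O(r^2).\]

Suppose first that $r(a^{-1}b)>r^3$. Conditioning on $I_{a,b}$ can only increase $f$. So by \eqref{eq:moment}, for large $r$, condition (ii) has conditional probability at most $32/r^3$.

Suppose now that $r(a^{-1}b)\leq r^3$. Given $I_{a,b}$, the expected number of common neighbours of $a$ and $b$ is at most $r^3+16$. Conditioning also on a given $z\notin\mathcal Z$ being a common neighbour prescribes at most six colours in all. By Lemma~\ref{lem:impostor}, $z$ is then an impostor with probability at most $Cr^{-6}$. So (iii) has conditional probability $O(r^{-3})$.

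Summing over $a$ and $b$, a pair satisfying (i)--(iii) exists with probability $O(1/r)=o(1)$.\qed

\section{Switching and sunflowers}\label{sec:switching}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
For each permutation $\phi$ and each colour $c$ that it moves, fix a colour $\pi_\phi(c)\neq c$ of the form $[\partial\phi(x,y)]$ with $[x^{-1}y]=c$. If $\phi$ is an automorphism of $\Cay(G,U)$, then $c\subseteq U$ if and only if $\pi_\phi(c)\subseteq U$.

Let $U\in\mathcal E$ have level $k$, and put $\phi=\phi_U$. Call a set $Z$ of $\ell$ colours of $U$ \emph{admissible} if they are unprotected, they are moved by $\phi$, and $\pi_\phi(Z)\cap Z=\emptyset$.

On the $k$ moved colours of $U$, consider the graph with edges $\{c,\pi_\phi(c)\}$. Each of its subgraphs has at most as many edges as vertices. It is therefore $3$-colourable, and has an independent set of size at least $k/3$. So the number of admissible sets is at least
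\[\binom{\lceil k/3\rceil-e}{\ell}\geq\frac{(k/6)^\ell}{\ell!}.\]

Let $U^*$ be obtained from $U$ by deleting an admissible set. Then $U$ is the union of $U^*$ and of the colours $c$ moved by $\phi$ with $\pi_\phi(c)\subseteq U^*$. So $U$ is determined by $U^*$ and $\phi_U$. It follows that the members of level $k$ that produce a given $U^*$ form a cluster.

Since $p\leq1-\delta$, we have $\Prob(T=U)\leq\delta^{-\ell}\,\Prob(T=U^*)$. Summing over all pairs $(U,Z)$ gives
\[\frac{(k/6)^\ell}{\ell!}\,\Prob(T\in\mathcal E\text{ and $T$ has level }k)\leq\delta^{-\ell}Mk^e.\]
As $\ell=e+2$, the result follows from $\sum_{k\geq k_0}k^{-2}\leq2/k_0$.
\end{proof}

\begin{lemm}\label{lem:words}
Let $\mathcal C$ be a cluster that has an $(F,32\ell)$-rigid member. Let $\theta$ be a product of translations and of at most four maps $\phi_U^{\pm1}$ with $U\in\mathcal C$. If $\theta$ fixes a translate $gF$ pointwise, then it is the identity.
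\end{lemm}
\begin{proof}
Let $U_0$ be the rigid member. For $U\in\mathcal C$ we have $|U\sd U_0|\leq4\ell$, so $\phi_U$ is an $8\ell$-quasi-automorphism of $U_0$. Hence $\theta$ is a $32\ell$-quasi-automorphism of $U_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Put $t_0=2^e+1$, $t=2ekt_0+1$ and $M=e!\,(2et_0)^e$. Suppose that a cluster of level $k$, with common subset $U^*$, has more than $Mk^e=e!\,(t-1)^e$ members. We identify each member $U$ with its map $\phi_U$.

Since these maps fix $1\in F$, Lemma~\ref{lem:words} shows that their functions $\partial\phi|_{Y\times Y}$ are pairwise distinct. The three translates of $F$ are disjoint, so $|Y\times Y|=e$. Apply the sunflower lemma to the graphs of these functions. We obtain a subfamily $\mathcal F$ of $t$ maps such that, for every $(x,y)\in Y\times Y$, the function $\phi\mapsto\partial\phi(x,y)$ is either constant or injective on $\mathcal F$. Write $x\approx y$ when it is constant. This is an equivalence relation on $Y$.

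Call $(x,y)$ a \emph{cut edge} if $x\not\approx y$ and $x,y$ lie in different sets among $F,g_1F,g_2F$. For a cut edge and $\phi=\phi_U\in\mathcal F$, the element $\partial\phi(x,y)$ lies in $U$ and its colour is protected. Hence it lies in $U^*$.

\paragraph{Cut edges connect $F$.}
Neither $g_1F$ nor $g_2F$ is contained in one class of $\approx$. Indeed, suppose that $g_iF$ is, and take distinct $\phi,\phi'\in\mathcal F$. Then $\phi'$ and $\tau\phi$ agree on $g_iF$ for some translation $\tau$. By Lemma~\ref{lem:words}, $\phi'=\tau\phi$. Evaluating at $1$ gives $\phi'=\phi$, a contradiction.

Let $x,y\in F$, and choose $a\in g_1F$ with $a\not\approx x$. If $a\not\approx y$, then $x,a,y$ is a path of cut edges. If $a\approx y$, choose $b\in g_2F$ with $b\not\approx y$. Then $x,a,b,y$ is such a path.

\paragraph{Two members of the sunflower coincide.}
Choose distinct $\psi_1,\dots,\psi_{t_0}\in\mathcal F$. Each of them moves at most $k$ colours of $U^*$. So the set $P$ of elements of $U^*$ whose colour is moved by some $\psi_i$ has at most $2kt_0$ elements.

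For a given cut edge $(x,y)$, injectivity shows that at most $2kt_0$ maps $\phi\in\mathcal F$ have $\partial\phi(x,y)\in P$. Since $t>2ekt_0$, some $\phi\in\mathcal F$ has $\partial\phi(x,y)\in U^*\setminus P$ for every cut edge. For this $\phi$, every $i$ and every cut edge,
\[\partial(\psi_i\phi)(x,y)\in\{\partial\phi(x,y),\ \partial\phi(x,y)^{-1}\}.\]
As $t_0>2^e$, there are $i\neq j$ such that $\partial(\psi_i\phi)$ and $\partial(\psi_j\phi)$ agree on all cut edges. Both $\psi_i\phi$ and $\psi_j\phi$ fix $1$, and cut edges connect $1$ to every point of $F$. So the two maps agree on $F$. Lemma~\ref{lem:words}, applied to $\phi^{-1}\psi_j^{-1}\psi_i\phi$, gives $\psi_i=\psi_j$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The group $\Xi_G$ contains the translations. So if $\Aut\Cay(G,U)\neq\Xi_G$, we may choose an automorphism $\phi_U\notin\Xi_G$ that fixes $1$. We use such a choice in all the marked families below.

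\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Consider a sequence of kind (D), and let $\eps>0$. Let $\rho$ be given by Proposition~\ref{prop:rigid}, and put $F=B_\rho$, $e=9|F|^2$ and $\ell=e+2$.

Since $G$ is infinite, there is a sequence of pairs $(g_1,g_2)$ along which the lengths of $g_1$, $g_2$ and $g_1^{-1}g_2$ tend to infinity. Apply Lemma~\ref{lem:patterns} to the sets $Fg_1F\cup Fg_2F\cup Fg_1^{-1}g_2F$. We obtain a list of $j$ pairs such that, for large $n$ and with probability at least $1-\eps$, the sets $F,g_1F,g_2F$ are pairwise completely joined for some pair of the list. In that event $g_1B_1\subseteq T$, so $T$ generates $G$.

Fix $k_0\geq6(e+\ell)$. By Propositions~\ref{prop:moved} and~\ref{prop:rigid}, w.h.p.\ $T$ is $(F,32\ell)$-rigid and each automorphism outside $\Xi_G$ moves at least $k_0$ of its colours.

For each pair of the list, consider the sets $U$ that have these two properties, for which $F,g_1F,g_2F$ are pairwise completely joined, and for which $\Aut\Cay(G,U)\neq\Xi_G$. With the protected colours of Proposition~\ref{prop:cluster}, they form a marked family to which that proposition applies. By Proposition~\ref{prop:switch}, the event in the theorem fails with probability at most
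\[\eps+o(1)+\frac{2jM\,\ell!\,(6/\delta)^\ell}{k_0}.\]
Let $n\to\infty$, then $k_0\to\infty$, and finally $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dense} with $\delta=\frac12$ and $p=\frac12\mathbf 1_\Omega$, and take $\Omega_0=B_R\setminus\{1\}$. By Theorem~\ref{thm:orientation}, $\Xi_G$ is the group of translations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We are in case (S). Let $F=B_\rho$ be given by Proposition~\ref{prop:rigid}, and put $e=\lceil2|F|/\eta\rceil$ and $\ell=e+2$. By Propositions~\ref{prop:moved} and~\ref{prop:rigid}, and by \eqref{eq:moment} and \eqref{eq:sigma}, w.h.p.\ the following hold:
\begin{itemize}
\item $T$ is $(F,32\ell)$-rigid;
\item each automorphism outside $\Xi_G$ moves at least $N^\eta$ colours of $T$;
\item $f_T>0$ on $F\setminus\{1\}$, and in particular $T$ generates $G$.
\end{itemize}
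Let $\mathcal E$ be the family of sets $U\subseteq B_n$ with these properties and with $\Aut\Cay(G,U)\neq\Xi_G$. We protect no colours.

For $U\in\mathcal E$ and $x\in F\setminus\{1\}$ we have $f_U(\phi_U(x))=f_U(x)>0$, so $\phi_U(x)\in B_{2n}$. By Lemma~\ref{lem:words}, the maps of a cluster have distinct restrictions to $F$. A cluster of level $k\geq N^\eta$ thus has at most $N^{2|F|}\leq k^e$ members. Proposition~\ref{prop:switch} gives $\Prob(T\in\mathcal E)=O(N^{-\eta})$, which proves the first assertion.

For the second, we may assume $\eta<\frac12$. We use the following theorem of Ollivier (\cite{Ol1}; see \cite[Section II.3]{Ol2} for balls). If $G$ is non-elementary, torsion-free and hyperbolic, and $d<\frac12$, then w.h.p.\ the quotient of $G$ by $N^d$ independent uniform elements of $B_n$ is infinite.

Take $d=\frac12-\frac\eta2$. A uniform sample whose size is Poisson with mean $N^d/2$ contains each element independently, with probability $1-\exp(-N^{d-1}/2)$. This is at least $q_n$ for large $n$, and w.h.p.\ the sample has size at most $N^d$. So we can arrange that w.h.p.\ $T$ consists of elements of Ollivier's sample and their inverses. Then $T$ does not generate $G$.
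\end{proof}

\section{A question on the threshold}\label{sec:question}

Theorem~\ref{thm:sparse} determines the critical exponent, but it says nothing when $q_n=|B_n|^{-1/2+o(1)}$. For a fixed $h\neq1$, the expected number $r(h)$ of common neighbours tends to infinity as soon as $q_n^2|B_n|$ does. This suggests the following question, which we have not been able to answer.

\begin{ques}
Does the first assertion of Theorem~\ref{thm:sparse} hold whenever $q_n\leq1-\delta$ and $q_n^2|B_n|\to\infty$?
\end{ques}

\section{Directed graphs}\label{sec:directed}

An arbitrary set $T\subseteq G\setminus\{1\}$ defines a Cayley digraph, with an arc from $x$ to $y$ when $x^{-1}y\in T$. It is a \emph{digraphical regular representation}, or DRR, if all its automorphisms are translations. Every infinite finitely generated group has a DRR of finite degree \cite{LdlS2}. Again this is the typical situation, and now no group is excluded.

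\begin{coro}
Let $G$ be an infinite finitely generated group, and let $(\Omega_n)$ be an increasing sequence of finite symmetric sets with union $G\setminus\{1\}$. The proportion of subsets of $\Omega_n$ that define a DRR tends to $1$.
\end{coro}
\begin{proof}
Let $T$ be a uniformly random subset of $\Omega_n$. The set $T\cup T^{-1}$ contains each colour of $\Omega_n$ independently, with probability $\frac12$ or $\frac34$. By Theorem~\ref{thm:dense}, w.h.p.\ every automorphism of the digraph lies in $\Xi_G$.

By Theorem~\ref{thm:orientation}, the stabilizer of $1$ in $\Xi_G$ has at most one non-trivial element $\theta$. When it exists, $\theta$ exchanges $g$ and $g^{-1}$ for infinitely many $g$ with $g\neq g^{-1}$. To be an automorphism of the digraph it must satisfy $\theta(T)=T$, and the probability of this tends to $0$.
\end{proof}

\end{document}
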